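\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\arc}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Tr}{Tr}
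\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Fully extended $r$-spin TQFTs\\ without Ramond sector}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A non-zero Calabi--Yau category has non-zero Hochschild homology. We show that this fails for fractional Calabi--Yau categories, in the setting of fully dualisable $\Z$-graded presentable categories over~$\C$. We construct such a category whose Serre automorphism satisfies $S^5\cong[20]$ and whose Hochschild homology vanishes. It defines a non-zero fully extended 5-spin TQFT with vanishing Ramond sector.

The example is a Fukaya category of a sphere with four cone points. Its coefficients are the derived category of a projective threefold, with monodromy in a Hilbert modular group. We do not know whether it is compactly generated.
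\end{abstract}

\tableofcontents

\section{Introduction and summary}

Carqueville and Szegedy \cite{CS} showed that a fully extended 2-dimensional $r$-spin TQFT amounts to a fully dualisable object together with a trivialisation of the $r$-th power of its Serre automorphism~$S$. They proposed fractional Calabi--Yau categories as a source of examples. These are $\Z$-graded categories with $S^r\cong[m]$, and they become $r$-spin theories once the grading is reduced modulo~2. The $\Z$-grading plays the role of an R-symmetry, and $m/r$ that of the central charge.

Two circle spaces of such a theory are distinguished. The Neveu--Schwarz sector~$C_1$ is Hochschild cohomology. It contains the identity, so it is non-zero. The Ramond sector~$C_0$ is Hochschild homology. It receives the charges of all boundary conditions, and the invariants of $r$-spin tori are traces on it. In a unitary $N=2$ superconformal theory, spectral flow turns the vacuum into a Ramond ground state. One may therefore ask whether $C_0\neq0$ follows from full dualisability, the grading and the relation $S^r\cong[m]$.

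For $r=1$ it does, because $C_0$ is then a shift of~$C_1$. This is why Kuznetsov's non-vanishing conjecture holds for Calabi--Yau categories \cite[Sect.\,5]{Ku}. With no condition on~$S$ it does not, as the phantom categories of Gorchinskiy--Orlov \cite{GO} and Krah \cite{Kr} show. In the fractional case, Brav, Gao and Wang \cite{BGW} recently proved for smooth and proper dg categories that $m/r\geqslant0$ and that Hochschild homology lies in degrees $[-m/r,m/r]$. We have not found the non-vanishing question decided in the literature.

\subsubsection*{A theory without Ramond sector}

Our target is the 2-category of $\C$-linear presentable stable $\infty$-categories. It contains the module categories of all dg algebras. We prove (Theorem~\ref{thm:main} and Corollary~\ref{cor:TQFT}):

\medskip\noindent
\textbf{Theorem.} There is a non-zero fully dualisable $\C$-linear presentable stable $\infty$-category~$\cC$ with
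\[
S_\cC^5\cong[20]\qquad\text{and}\qquad \HH_*(\cC)=0\,.
\]
Its 2-periodic reduction is a fully extended 5-spin TQFT with $C_1\neq0$ and $C_0=0$.
\medskip

Thus even a $\Z$-graded extended TQFT over~$\C$ with periodic Serre automorphism can have no Ramond states at all.

\subsubsection*{The construction}

In Section~\ref{sec:orbifold} we attach a fully dualisable category to a local system of categories on the sphere with four cone points of order~3. We cut the sphere into two halves and glue their topological Fukaya categories \cite{DK,Dy}. For constant coefficients this method is due to Seidel \cite{Se} and Pascaleff--Sibilla \cite{PS}. Other constructions with coefficients appear in \cite{HKS,Ma}. Under a condition at the cone points, the Ramond sector is the homology of the orbifold with values in the Hochschild homology of the fibre.

In Section~\ref{sec:example} we find a local system with two properties.
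\begin{itemize}
\item Its monodromy cancels the Euler class of the orbifold, so that the glued category is $\Z$-graded. This is reminiscent of the symplectic Calabi--Yau manifolds built from hyperbolic geometry in \cite{FP}.
\item It is acyclic. On Hochschild homology it is a sum of copies of $\rho\otimes\rho^\sigma$, where $\rho$ is a representation in $\mathrm{SL}_2(\Z[\frac{1+\sqrt5}2])$ and $\rho^\sigma$ is its Galois conjugate.
\end{itemize}
The remaining contributions are removed by letting all finite symmetries translate an elliptic curve. This device is familiar from freely acting orbifolds in string theory, see e.\,g.\ \cite{HIS}.

\subsubsection*{Questions not treated in this paper}

The theorem falls short of the corresponding statement for dg algebras, because we do not know whether $\cC$ is compactly generated. If it is, it comes from a smooth and proper fractional Calabi--Yau dg algebra with zero Hochschild homology. If not, it is a smooth and proper category without enough compact objects, cf.\ \cite[Rem.\,2.87]{Ra}. In either case, a proof of non-vanishing for dg algebras would have to use more than full dualisability. We also make no claim about the integral K-theory of~$\cC$.

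\section{Fully dualisable linear categories}

This section fixes our conventions on duality and collects some facts about group actions. For background we refer to \cite{Lu,Ef,Ra}.

\subsection{Duality and Serre automorphism}

A \textsl{category} is a $\C$-linear presentable stable $\infty$-category. Functors are linear and continuous unless they are introduced as right adjoints. We write $\Hom$ for mapping complexes, $\Vect$ for the category of complexes, and $D(Z)$ for the quasi-coherent derived category of a variety~$Z$.

A functor $u$ is \textsl{compact} if its right adjoint $u^R$ is continuous. A \textsl{localisation} is a compact functor with fully faithful right adjoint. If $u\colon\cD\to\cD'$ and $v\colon\cD\to\cD''$ are compact, then
\begin{equation}\label{eq:adj}
\End(\cD)\lra\Fun(\cD'',\cD')\,,\quad F\longmapsto uFv^R\,,
\end{equation}
has the continuous right adjoint $G\mapsto u^RGv$. In particular it preserves compact objects.

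Retracts of compactly generated categories are dualisable. If $\cD$ is dualisable, then $\cD^\vee\otimes\cD\cong\End(\cD)$. The coevaluation picks out $\Id$, and the evaluation is the cyclic trace $\Tr\colon\End(\cD)\to\Vect$. We set $\HH(\cD,F)=\Tr(F)$ and $\HH(\cD)=\Tr(\Id)$.

The category $\cD$ is \textsl{smooth} if $\Id\in\End(\cD)$ is compact, and \textsl{proper} if $\Tr$ is a compact functor. It is fully dualisable iff it is smooth and proper. Its Serre automorphism is then determined by
\begin{equation}\label{eq:Serre}
\Hom(\Id,F)\cong\Tr(S^{-1}F)\,,
\end{equation}
and the circle spaces of \cite{CS} are $C_a=\Tr(S^{-a})$.

A class $\theta\in\HH_n(\cD)$ induces maps $\Hom(\Id,F)[n]\to\Tr(F)$. We call $\theta$ \textsl{non-degenerate} if these are equivalences for all~$F$. A localisation $L$ with right adjoint $R$ preserves non-degeneracy, since $\Hom(\Id,G)=\Hom(\Id,RGL)$ and $\Tr(G)=\Tr(RGL)$.

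\subsection{Group actions}

Let a discrete group $\Gamma$ act on $\cD$, and let $\pi\colon\cD\to\cD_\Gamma$ be the functor to the homotopy orbits. Suppose that $\cD$ is compactly generated. Then $\cD_\Gamma$ is generated by the images of compact objects $X,Y$, and
\begin{equation}\label{eq:orbits}
\Hom(\pi X,\pi Y)=\bigoplus_{\gamma\in\Gamma}\Hom(X,\gamma Y)\,,\qquad
\HH(\cD_\Gamma)=\bigoplus_{[\gamma]}\HH(\cD,\gamma)_{hZ(\gamma)}\,.
\end{equation}
The second sum runs over conjugacy classes, and $Z(\gamma)$ is the centraliser. We call its summands \textsl{sectors}. The decomposition is natural for equivariant compact functors.

\begin{lemma}\label{lem:finite}
Let a finite group $K$ act on a smooth category $\cD$, with $\cD_K$ dualisable. Then $\cD_K$ is smooth. Suppose that $K$ acts on a non-degenerate class $\theta\in\HH_n(\cD)$ by a character~$\chi$. Then
\[
\Hom(\Id,G)[n]\cong\Tr(G\hat\chi)
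\]
naturally in $G\in\End(\cD_K)$, where $\hat\chi$ is the twist by $\chi^{\pm1}$. If $\chi=1$, the image of $\theta$ in $\HH_n(\cD_K)$ is non-degenerate.
\end{lemma}

\begin{proof}
The functor $\Id=(\pi\pi^R)_{hK}$ is a retract of $\pi\pi^R$, which is compact by \eqref{eq:adj}. The same formula identifies $\Hom(\Id,G)$ and $\Tr(G)$ with the $K$-invariants of $\Hom(\Id,\pi^RG\pi)$ and $\Tr(\pi^RG\pi)$.

Since $\C K$ is semisimple, $\theta$ lifts to an equivariant map $\chi[n]\to\HH(\cD)$. It therefore identifies the invariants of $\Hom(\Id,\pi^RG\pi)[n]$ with the $\chi$-isotypic part of $\Tr(\pi^RG\pi)$. The latter is $\Tr(G\hat\chi)$.
\end{proof}

We also need the obstruction to an action of $\Z/3$, cf.\ \cite{BO}. Suppose that $\cD$ has Hochschild cohomology $\C$ in degree~0 and none in negative degrees. Then its automorphisms form a 2-group with fundamental group~$\C^\times$.

Let $\psi$ be an autoequivalence with $\psi^3\cong\Id$. Conjugation by $\psi$ acts on the line $H^0\Hom(\psi^3,\Id)$ by a cube root of unity $\kappa(\psi)$. This is the obstruction class in $H^3(\Z/3,\C^\times)$, so $\psi$ generates a $\Z/3$-action iff $\kappa(\psi)=1$. Directly from the definition, $\kappa$ is invariant under conjugation and
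\begin{equation}\label{eq:kappa}
\kappa(\psi^{-1})=\kappa(\psi)\,,\qquad\kappa(\psi\otimes\psi')=\kappa(\psi)\kappa(\psi')\,.
\end{equation}
The same holds for equivariant autoequivalences of a category with an action of a finite group.

\section{Categories from an orbifold sphere}\label{sec:orbifold}

In this section we build a category $\cC$ from a local system of categories on the sphere with four cone points of order~3. We prove that $\cC$ is fully dualisable in Section~\ref{subsec:gluing}. Sections~\ref{subsec:Ramond} and~\ref{subsec:Serre} determine its Ramond sector and its Serre automorphism.

\subsection{Arcs}

Let $Q$ be the set of cusps of the Farey tessellation, viewed as a dense subset of the circle $\mathbb R/\Z$. Let $\widetilde Q\subset\mathbb R$ be its preimage, and set $z(x)=x+1$.

We denote by $\cA$ the category generated by graded matrix factorisations of the maps $x\to x+1$ over the ordered set $\widetilde Q$. It is the union of the topological Fukaya categories of all polygons with vertices in~$Q$. We use the following properties \cite{DK,Dy,IT}.
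\begin{itemize}
\item[(A1)] $\cA$ is compactly generated by \textsl{arcs} $\arc{x,y}$ with $x<y<x+1$ in $\widetilde Q$, and $\arc{x,y}[1]\cong\arc{y,x+1}$. Increasing bijections of $\widetilde Q$ which commute with $z$ act on $\cA$, and $z$ acts as $[2]$.
\item[(A2)] For every $c\in\widetilde Q$, the category $\cA$ is that of modules over the ordered set $\widetilde Q\cap(c,c+1)$. The arcs $\arc{c,y}$ are the representable modules, and $\arc{y,y'}=\cone(\arc{c,y}\to\arc{c,y'})$.
\item[(A3)] A Farey edge generates a copy of $\Vect$, and a Farey triangle generates a copy of the category $\cA_2$ of representations of $\bullet\to\bullet$. The category generated by the triangles in a subtree of the dual tree is the colimit of these pieces.
\end{itemize}
By (A2), two arcs which neither cross nor share a cusp are orthogonal. The Hochschild cohomology of $\cA$ is the cohomology of the nerve of a totally ordered set, hence~$\C$.

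For a cusp $c$, let $\mu_c\colon\cA\to\cA_c$ be the quotient by all arcs which do not end at~$c$. In the model (A2) this is the colimit functor to $\cA_c\cong\Vect$, so
\begin{equation}\label{eq:mu}
\mu_c(X)=\colim_{y\to c}\Hom(\arc{c,y},X)\,,\qquad \mu_c^R(\C)=\colim_{y\to c+1}\arc{c,y}\,.
\end{equation}
It follows that $\mu_{c'}\mu_c^R=0$ for distinct cusps $c,c'$. Hence $\mu=(\mu_c)\colon\cA\to\bigoplus_{c\in Q}\cA_c$ is a localisation.

\subsection{One half of the sphere}

Choose adjacent Farey triangles $(c,y_0,y_1)$ and $(c,y_1,y_2)$ with $c<y_0<y_1<y_2<c+1$. Let $a,b\in\mathrm{PSL}_2(\Z)$ be their rotations, with lifts
\[
\tilde a\colon c\mapsto y_0\mapsto y_1\mapsto c+1\,,\qquad \tilde b\colon c\mapsto y_1\mapsto y_2\mapsto c+1\,.
\]
They generate the subgroup $\Gamma=\Z/3*\Z/3$ of index~2. It acts transitively on $Q$, and the stabiliser of $c$ is generated by $\delta=ab$. We have $\tilde a^3=\tilde b^3=z$ and $\tilde a\tilde b=z\tilde\delta$, where $\tilde\delta$ fixes $c$ and sends $y_2$ to~$y_0$.

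\begin{definition}\label{def:datum}
A \textsl{coefficient datum} consists of
\begin{itemize}
\item a compactly generated, smooth and proper category $\cF$;
\item autoequivalences $\alpha,\beta$ of $\cF$, together with $\Z/3$-actions on $\cA\otimes\cF$ generated by $\tilde a\otimes\alpha$ and by $\tilde b\otimes\beta$;
\item an autoequivalence $H$ of $\cF$ with $H\Phi H^{-1}\cong\Phi^{-1}$, where $\Phi:=\alpha\beta[2]$.
\end{itemize}
\end{definition}

Fix such a datum. Then $\Gamma$ acts on $\cA\otimes\cF$, and $\delta$ acts as $\tilde\delta\otimes\Phi$. Passing to orbits in $\mu\otimes\Id$, we obtain a localisation
\[
L\colon\ \cV:=(\cA\otimes\cF)_\Gamma\lra\cE:=\Big(\bigoplus_{c\in Q}\cA_c\otimes\cF\Big)_\Gamma=\cF_{\langle\Phi\rangle}\,.
\]
We write $R$ for its right adjoint, $j\colon\cF\to\cE$ for the projection, and $t\colon j\cong j\Phi$ for the canonical isomorphism.

Let $\Gamma'$ be the kernel of the map $\Gamma\to\Z/3$ with $a,b\mapsto1$. It acts freely on the dual tree, with two orbits of triangles and three orbits of edges. By (A3),
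\begin{equation}\label{eq:theta}
\cV':=(\cA\otimes\cF)_{\Gamma'}=(\cA_2\otimes\cF)\sqcup_{\cF^{\oplus3}}(\cA_2\otimes\cF)\,.
\end{equation}
The identity of a colimit is the colimit of the functors $uu^R$, where $u$ runs over the structure maps. So $\cV'$ is smooth by \eqref{eq:adj}, and $\cV=\cV'_{\Z/3}$ is smooth by Lemma~\ref{lem:finite}.

The category $\cV$ is generated by the objects $X=\pi(e\otimes B)$, with $e$ a Farey edge and $B\in\cF$ compact. The two ends $\epsilon$ of $e$ give a decomposition $LX=\bigoplus_\epsilon L_\epsilon X$.

For $n\in\Z$, let $X_{\epsilon,n}$ be obtained from $X$ by replacing $e$ with the $n$-th Farey edge after it at the cusp~$\epsilon$. By (A2) there are \textsl{wrapping maps} $X_{\epsilon,n}\to X_{\epsilon,n+1}$. Under $L$ they become isomorphisms between the summands at $\epsilon$, and all their other components vanish. By \eqref{eq:mu},
\begin{equation}\label{eq:wrap}
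RL_\epsilon X=\colim_n X_{\epsilon,n}\,,\qquad \Hom(L_\epsilon X,LZ)=\colim_n\Hom(X_{\epsilon,-n},Z)\quad\text{for }Z\in\cV\,.
\end{equation}

Let $Y=\pi(e'\otimes B')$ be a second generator, and let $\epsilon'$ be an end of $e'$. By \eqref{eq:orbits}, the complex $N_{\epsilon\epsilon'}:=\Hom(L_\epsilon X,L_{\epsilon'}Y)$ is a sum of finite-dimensional complexes. It is indexed by the elements $\gamma$ with $\gamma\epsilon'=\epsilon$, which form a coset of an infinite cyclic group. Let $N^+_{\epsilon\epsilon'}$ be the half of this sum for which $\gamma e'$ comes strictly after $e$ at~$\epsilon$.

\begin{lemma}\label{lem:half}
The map $\Hom(X,Y)\to\Hom(LX,LY)$ is injective on cohomology. Its image contains the cohomology of $\bigoplus_{\epsilon,\epsilon'}N^+_{\epsilon\epsilon'}$ with finite codimension.
\end{lemma}

\begin{proof}
Farey edges do not cross. So in \eqref{eq:orbits} only those $\gamma$ contribute for which $\gamma e'$ and $e$ share a cusp. If they share exactly one, then by (A2) the complex $\Hom(e,\gamma e')$ is one-dimensional or zero, according as $\gamma e'$ comes after or before~$e$. In the first case $\mu$ is an isomorphism on it. The edges coincide for only one $\gamma$, and then $\mu$ is the diagonal map $\C\to\C^2$.
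\end{proof}

\subsection{Gluing}\label{subsec:gluing}

The functor $H$ induces an autoequivalence $\iota$ of $\cE$ with $\iota j\cong jH$. It exchanges $t$ with $t^{-1}$, and it reverses the grading by powers of $\Phi$ in \eqref{eq:orbits}. Put $\cV_1=\cV_2=\cV$, $L_1=L$ and $L_2=\iota L$, with right adjoints $R_1,R_2$. We define
\begin{equation}\label{eq:C}
\cC:=\cV_1\times_\cE\cV_2\,.
\end{equation}

The projections $p_1,p_2$ to $\cV_1,\cV_2$ and $p_0$ to $\cE$ are localisations. Their right adjoints are $q_1X=(X,R_2L_1X)$, $q_2X=(R_1L_2X,X)$ and $q_0=q_iR_i$. Applying $p_1$ and $p_2$, one checks that
\begin{equation}\label{eq:MV}
\Id_\cC\cong\fib\big(q_1p_1\oplus q_2p_2\lra q_0p_0\big)\,.
\end{equation}
Hence every $F\in\End(\cC)$ is naturally a finite limit of the functors $q_i(p_iFq_k)p_k$. Moreover
\begin{equation}\label{eq:restrict}
\Hom(F,q_iNp_k)=\Hom(p_iFq_k,N)\,.
\end{equation}

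\begin{lemma}\label{lem:overlap}
The functor $R_1L_2$ is a compact object of $\Fun(\cV_2,\cV_1)$. If $N\in\Fun(\cV_2,\cV_1)$ satisfies $L_1NR_2=0$, then $\Hom(R_1L_2,N)=0$. The same holds with the indices exchanged.
\end{lemma}

\begin{proof}
Define compact functors $u_i\colon\cF\to\cV_i$ by $u_1(B)=\pi(\arc{c,y_0}\otimes B)$ and $u_2=u_1H^{-1}$. Wrapping twice at $c$ gives maps $u_1\to u_1\Phi$ and $u_2\to u_2\Phi^{-1}$. On the summands at $c$ they induce $t$ and $t^{-1}$. By \eqref{eq:wrap},
\begin{align*}
R_1j&=\colim_nu_1\Phi^n\,,& j^RL_1&=\colim_n\Phi^nu_1^R\,,\\
R_2j&=\colim_nu_2\Phi^{-n}\,,& j^RL_2&=\colim_n\Phi^{-n}u_2^R\,.
\end{align*}

The functor $W=u_1u_2^R$ is compact by \eqref{eq:adj}. The two wrapping maps combine to an endomorphism $w\colon W\to u_1\Phi\Phi^{-1}u_2^R=W$. Inverting it gives $W[w^{-1}]=R_1jj^RL_2$. On this functor $w$ acts through the generator of the canonical $\Z$-action on $jj^R$, whose homotopy orbits are $\Id_\cE$. Therefore
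\[
R_1L_2=\cone\big(1-w\text{ on }W[w^{-1}]\big)=\cone\big(1-w\text{ on }W\big)\,,
\]
which is compact.

It follows that $\Hom(R_1L_2,N)$ is the fibre of $1-w$ on $\Hom(W,N)$. This fibre is unchanged if we invert~$w$. Since $\Id_\cF$ is compact,
\[
\Hom(W,N)[w^{-1}]=\colim_n\Hom\big(\Id_\cF,\Phi^nu_1^RNu_2\Phi^{-n}\big)=\Hom\big(\Id_\cF,j^RL_1NR_2j\big)\,.
\]
This vanishes if $L_1NR_2=0$.
\end{proof}

\begin{theorem}\label{thm:fd}
For every coefficient datum, the category $\cC$ is fully dualisable.
\end{theorem}

\begin{proof}
\textsl{Step 1 (dualisability):}
Consider the category of diagrams $L_1X_1\to Y\leftarrow L_2X_2$. It is compactly generated by the diagrams with $(X_1,X_2,Y)$ equal to $(X,0,L_1X)$, $(0,X,L_2X)$ or $(0,0,Y)$, for compact $X$ and $Y$. It contains $\cC$. By \eqref{eq:MV}, the functor $\fib(q_1X_1\oplus q_2X_2\to q_0Y)$ is a continuous retraction onto~$\cC$.

\textsl{Step 2 (smoothness):}
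By \eqref{eq:MV} and \eqref{eq:restrict}, $\Hom(\Id,F)$ is a finite limit of the complexes $\Hom(p_iq_k,p_iFq_k)$. So it suffices that every $p_iq_k$ is compact. For $i=k\neq0$ this is the smoothness of~$\cV$. The cases with an index $0$ follow from it by \eqref{eq:adj}. The other two cases are Lemma~\ref{lem:overlap}.

\textsl{Step 3 (properness):}
The argument follows the pattern of the Cartan--Serre finiteness theorem. Fix a complex~$V$. For a dualisable category $\cD$, set
\[
D(\cD)=\cone\big(\Tr^R(\C)\otimes V\lra\Tr^R(V)\big)\in\End(\cD)\,.
\]
Then $\cD$ is proper iff $D(\cD)=0$ for all~$V$. Write $D_i=D(\cV_i)$ and $D_0=D(\cE)$. By \eqref{eq:MV} and cyclicity,
\begin{equation}\label{eq:TrMV}
\Tr(F)=\fib\big(\Tr(p_1Fq_1)\oplus\Tr(p_2Fq_2)\lra\Tr(p_0Fq_0)\big)\,.
\end{equation}
Passing to right adjoints gives $D(\cC)=\cone(q_0D_0p_0\to q_1D_1p_1\oplus q_2D_2p_2)$. It thus suffices to show:
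\begin{itemize}
\item[(i)] the unit $D_i\to R_iL_iD_iR_iL_i$ is an equivalence for $i=1,2$;
\item[(ii)] the map $D_0\to L_1D_1R_1\oplus L_2D_2R_2$ is an equivalence.
\end{itemize}

For an endofunctor $F$ and compact objects $X,Y$, write $F(X,Y)=\Hom(Y,FX)$. This is corepresented by the functor $\Hom(X,-)\otimes Y$, whose trace is $\Hom(X,Y)$. Hence
\[
D_i(X,Y)=K(\Hom(X,Y))\,,\quad\text{where}\quad K(M):=\cone\big(M^*\otimes V\to\Hom(M,V)\big)\,.
\]
The contravariant exact functor $K$ vanishes on finite-dimensional complexes.

Let $X,Y$ be generators as in Lemma~\ref{lem:half}. That lemma gives $D_1(X,Y)=\bigoplus K(N^+_{\epsilon\epsilon'})$. By \eqref{eq:wrap},
\[
(RLD_1RL)(X,Y)=\bigoplus_{\epsilon,\epsilon'}\colim_nK\big(\Hom(X_{\epsilon,n},Y_{\epsilon',-n})\big)\,.
\]
The transition maps are given by composition with wrapping maps, and by Lemma~\ref{lem:half} we may compute them after applying~$L$. Up to finite-dimensional pieces, they are isomorphisms on the block $N^+_{\epsilon\epsilon'}$ and zero on the other three blocks. So the colimit with index $(\epsilon,\epsilon')$ is $K(N^+_{\epsilon\epsilon'})$. This proves (i) for $i=1$, and the case $i=2$ is the same.

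The computation also shows that $D_0\to LD_1R$, evaluated on $(L_\epsilon X,L_{\epsilon'}Y)$, is the restriction $K(N_{\epsilon\epsilon'})\to K(N^+_{\epsilon\epsilon'})$. Now evaluate the map in (ii) on generators $(jB,jB')$, and put $N=\bigoplus_{n\in\Z}\Hom(B,\Phi^nB')$. The first component restricts to the part of $N$ with $n<0$. Since $\iota$ reverses the grading, the second restricts to the part with $n>0$. The remaining summand is finite-dimensional, which proves (ii).
\end{proof}

\subsection{The Ramond sector}\label{subsec:Ramond}

The fundamental group of the sphere with four cone points of order 3 is
\[
\Pi=\Gamma*_\Z\Gamma=\big\langle a,b,a',b'\ \big|\ a^3=b^3=a'^3=b'^3=aba'b'=1\big\rangle\,.
\]
It acts on $\HH_*(\cF)$ through $\alpha,\beta,H\alpha H^{-1},H\beta H^{-1}$.

\begin{proposition}\label{prop:HH}
Assume that $\HH(\cF,\alpha^{\pm1})=\HH(\cF,\beta^{\pm1})=0$. Then there is a spectral sequence
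\[
H_m\big(\Pi;\HH_n(\cF)\big)\Longrightarrow\HH_{m+n-1}(\cC)\,.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:TrMV}, $\HH(\cC)$ is the fibre of $\HH(\cV_1)\oplus\HH(\cV_2)\to\HH(\cE)$. We treat one sector at a time. An element $\gamma\in\Gamma$ acts as $\tilde\gamma\otimes\gamma_\cF$, for a lift $\tilde\gamma$ and a word $\gamma_\cF$ in $\alpha$, $\beta$ and shifts. Hence
\[
\HH(\cA\otimes\cF,\gamma)=\HH(\cA,\tilde\gamma)\otimes\HH(\cF,\gamma_\cF)\,.
\]

\textsl{Step 1 (elements of order 3):}
These are conjugate to $a^{\pm1}$ or $b^{\pm1}$, so their sectors vanish by assumption.

\textsl{Step 2 (elements of infinite order):}
Such a $\gamma$ translates a line in the dual tree by at least two steps. Let $\cA_\gamma\subset\cA$ be generated by the triangles on this line. By (A3), the quotient $\cA/\cA_\gamma$ is a direct sum over the branches attached to the line. These are permuted freely by $\gamma$, so the quotient has trace zero. Thus $\HH(\cA,\tilde\gamma)=\HH(\cA_\gamma,\tilde\gamma)$.

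Again by (A3), $\cA_\gamma$ is the module category of a quiver whose underlying graph is a line. Its vertices are the Farey edges which cross the line. Therefore
\[
\HH(\cA,\tilde\gamma)=\cone\Big(\bigoplus_{e\to e'}\Hom(e',\tilde\gamma e)\lra\bigoplus_e\Hom(e,\tilde\gamma e)\Big)\,.
\]
All terms vanish unless all arrows point in the direction in which $\gamma$ translates. In that case the edges share a cusp, and $\gamma$ is conjugate to $\delta^m$ with $m<0$. For $\tilde\gamma=\tilde\delta^m$ the cone is the cellular chain complex of the line, and $\mu_c$ maps it isomorphically to $\HH(\cA_c)=\C$.

The powers of $\delta$ are pairwise non-conjugate, and for $m\neq0$ the centraliser of $\delta^m$ is $\langle\delta\rangle$. So $L_1$ identifies the non-identity sectors of $\HH(\cV_1)$ with the sectors $m<0$ of $\HH(\cE)$. Likewise $L_2$ identifies those of $\HH(\cV_2)$ with the sectors $m>0$. Hence only the identity sectors contribute to $\HH(\cC)$.

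\textsl{Step 3 (the identity):}
By (A2), $\HH(\cA)=K_0(\cA)\otimes\C$ is concentrated in degree~0. The map $\mu$ sends $\arc{x,y}$ to $x-y\in\C[Q]$, and it identifies $\HH(\cA)$ with the kernel of the augmentation. So the $\Gamma$-complex
\[
M=\cone\Big(\HH(\cA\otimes\cF)\lra\bigoplus_{c\in Q}\HH(\cA_c\otimes\cF)\Big)
\]
has homology $\HH_*(\cF)$, on which $a,b$ act as $\alpha,\beta$. The summand at $c$ gives a $\langle\delta\rangle$-equivariant equivalence $\HH(\cF)\to M$.

The identity sector of $\HH(\cV)$ is therefore the fibre of $M_{h\langle\delta\rangle}\to M_{h\Gamma}$. The two copies of $M$ glue along $H$ to a $\Pi$-complex, and
\[
\HH(\cC)=\fib\big(M_{h\langle\delta\rangle}\lra M_{h\Gamma}\oplus M_{h\Gamma}\big)=M_{h\Pi}[-1]\,.
\]
The claim follows from the homotopy orbit spectral sequence.
\end{proof}

\subsection{The Serre automorphism}\label{subsec:Serre}

We use two results of Brav and Dyckerhoff on relative left Calabi--Yau structures. First, the functor $\Vect^{\oplus3}\to\cA_2$ given by the sides of a triangle carries such a structure of dimension~1 \cite[Sect.\,5]{BD}. Second, let $\cD_0\to\cD_1$ and $\cD_0\to\cD_2$ be functors of smooth dg categories with relative structures whose boundary classes are opposite. Then the glued class is a left Calabi--Yau structure on the pushout \cite[Thm.\,1.1]{BD}. In particular, its image in Hochschild homology is non-degenerate.

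\begin{proposition}\label{prop:CY}
Let $\cF=D(Z)$ for a connected smooth projective variety $Z$ of dimension $d$ with volume form $\Omega\in\HH_d(Z)$. Assume that $\alpha$ and $\beta$ fix $\Omega$. Then there is a non-degenerate class $\theta\in\HH_{d+1}(\cC)$.

If the coefficient datum is equivariant for a finite group $G$ acting on $Z$, we may choose $\theta$ so that $G$ acts on $\theta$ and $\Omega$ by the same character.
\end{proposition}

\begin{proof}
\textsl{Step 1 (one half):}
The form $\Omega$ spans the top Hochschild homology of $Z$, and it is a left Calabi--Yau structure. Tensoring with it gives relative structures on both functors $\cF^{\oplus3}\to\cA_2\otimes\cF$ in \eqref{eq:theta}.

The kernel of $\HH_0(\Vect^{\oplus3})\to\HH_0(\cA_2)$ is spanned by the oriented boundary of the triangle. So we may normalise each boundary class to be this oriented boundary tensored with~$\Omega$. Adjacent triangles induce opposite orientations on their common edge, and $\Gamma'$ preserves orientations and~$\Omega$. Hence the structures glue to a non-degenerate class in $\HH_{d+1}(\cV')$.

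By construction this class comes from the homotopy pushout of the three Hochschild complexes. That pushout is the identity sector $\HH(\cA\otimes\cF)_{h\Gamma'}$. In degree $d+1$ its homology is the line spanned by the sum of the three oriented edges, tensored with~$\Omega$. The group $\Gamma/\Gamma'$ acts trivially on this line. Lemma~\ref{lem:finite} gives a non-degenerate class $\theta_1$ in the identity sector of $\HH_{d+1}(\cV)$.

\textsl{Step 2 (matching):}
The class $L\theta_1$ is non-degenerate, hence non-zero. It lies in degree $d+1$ of the identity sector $\HH(\cF)_{h\Z}$. This is the line $H_1(\Z;\C\Omega)$, and $\iota$ preserves it. So a non-zero multiple $\theta_2$ of $\theta_1$ satisfies $L_2\theta_2=L_1\theta_1$.

By \eqref{eq:TrMV}, there is a class $\theta\in\HH_{d+1}(\cC)$ with $p_i\theta=\theta_i$. In the equivariant case, both $\theta_i$ transform like $\Omega$, and we project $\theta$ to that isotypic component.

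\textsl{Step 3 (non-degeneracy):}
It suffices to test $\Hom(\Id,F)[d+1]\to\Tr(F)$ on functors $F=q_iNp_k$ with $i,k\in\{1,2\}$. For $i=k$ the map is the one defined by $\theta_i$, so it is an equivalence.

By symmetry it remains to treat $(i,k)=(1,2)$. If $N$ has the form $R_1N'L_2$, then $F=q_1(R_1N'L_1)p_1$, and we are in the previous case. Replacing $N$ by the fibre of $N\to R_1L_1NR_2L_2$, we may thus assume that $L_1NR_2=0$. Then $\Tr(F)=\Tr(L_1NR_2)=0$. Also $\Hom(\Id,F)=\Hom(R_1L_2,N)=0$ by Lemma~\ref{lem:overlap}.
\end{proof}

\section{The example}\label{sec:example}

It remains to find an acyclic coefficient datum. Section~\ref{subsec:surface} constructs the monodromy on an abelian surface. In Section~\ref{subsec:datum} we add an elliptic curve and divide by a cyclic group. The main theorem is proved in Section~\ref{subsec:proof}.

\subsection{Autoequivalences of an abelian surface}\label{subsec:surface}

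Let $A$ be the Jacobian of the curve $y^2=x^5+1$, with its principal polarisation~$\Theta$. It has complex multiplication by $\Z[\zeta]$, where $\zeta=\mathrm e^{2\pi\mathrm i/5}$. The automorphism $g=-\zeta$ preserves $\Theta$ and generates a group $G$ of order~10. We record three facts.
\begin{itemize}
\item The eigenvalues of $g$ on $H^1(A,\C)$ are the four primitive 10th roots of unity.
\item $G$ acts on the holomorphic 2-form by a character $\chi$ of order 5.
\item $1-g=1+\zeta$ is a unit, so $g$ fixes only the origin in $A$ and in its dual.
\end{itemize}

Let $\mathcal O=\Z[\frac{1+\sqrt5}2]\subset\Z[\zeta]$, with Galois involution~$\sigma$. Every $x\in\mathcal O$ defines a $G$-invariant N\'eron--Severi class $\ell_x$, with $\ell_1=\Theta$ and $\ell_x^2=2xx^\sigma$. It contains a unique $G$-invariant line bundle. Let $\sT_x$ be the tensor product with this bundle, and put $\sT=\sT_1$.

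Let $\sP$ be the Fourier--Mukai transform of $(A,\Theta)$. By Mukai \cite{Mu}, we may normalise it so that
\begin{equation}\label{eq:Mukai}
\sP^2\cong(-1)^*[-2]\,,\qquad(\sT\sP)^3\cong[-2]\,.
\end{equation}

We use two results of Orlov \cite{Or}. The kernel of every autoequivalence of $D(A)$ is a shifted sheaf. Moreover, autoequivalences act on $A\times\hat A\cong A\times A$, and those which act trivially are the composites of shifts, translations and twists by $\operatorname{Pic}^0(A)$. In suitable coordinates this action is
\[
\sT_x\longmapsto\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad
\sP\longmapsto\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
These matrices generate $\mathrm{SL}_2(\mathcal O)$, since $\mathcal O$ is Euclidean.

The kernels of $\sT_x$ and $\sP$ are $G$-invariant. As $G$ is cyclic, every word in these functors lifts to a $G$-equivariant autoequivalence. The lift is unique up to a character of $G$. Since 3 is prime to 10, there is a lift $\beta_0$ of $\sT\sP$ with $\beta_0^3\cong[-2]$ equivariantly. We set
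\[
\alpha_0=\sT^2\beta_0\sT^{-2}\,,\qquad\Phi_0=\alpha_0\beta_0[2]\,.
\]
By \eqref{eq:Mukai}, the functor underlying $\Phi_0$ is $\sT^3\sU(-1)^*$, where $\sU=\sP\sT^{-1}\sP^{-1}$. Its matrix is $-m$, where
\[
m=\begin{pmatrix}4&3\\1&1\end{pmatrix}.\qquad\text{We also put}\quad
h=\begin{pmatrix}3+2\sqrt5&-15-6\sqrt5\\2&-3-2\sqrt5\end{pmatrix}.
\]
Then $\det h=1$ and $\operatorname{tr}h=\operatorname{tr}(hm)=0$. Hence $h^2=(hm)^2=-1$, and so $hmh^{-1}=m^{-1}$. Let $H_0$ be an equivariant lift of a word in $\sP$ and the $\sT_x$ with matrix~$h$.

\begin{lemma}\label{lem:relation}
We have $H_0\Phi_0H_0^{-1}\cong\Phi_0^{-1}$ as $G$-equivariant functors.
\end{lemma}

\begin{proof}
The functor $H_0\Phi_0H_0^{-1}\Phi_0$ acts trivially on $A\times\hat A$. So it is a shift composed with an element of $A\times\hat A$. That element commutes with $g$ and is therefore zero. Thus
\[
H_0\Phi_0H_0^{-1}\cong\Phi_0^{-1}\,\nu\,[s]
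\]
for an integer $s$ and a character $\nu$ of $G$.

\textsl{The shift.}
We use the shifting number, cf.\ \cite{FF}. Write the kernel of an autoequivalence $F$ as a sheaf shifted by $n(F)$. Then $F$ sends every sheaf to a complex whose cohomology lies within a uniformly bounded distance of degree $-n(F)$. So $n$ is a quasi-morphism. Its homogenisation $\tau$ is invariant under conjugation, with $\tau(F^{-1})=-\tau(F)$ and $\tau(F[s])=\tau(F)+s$. Hence $s=2\tau(\Phi_0)$.

The functor $\sP$ sends a semi-homogeneous bundle of slope $\lambda\Theta$ to one of slope $-\lambda^{-1}\Theta$. The result lies in degree 0 if $\lambda>0$, and in degree 2 if $\lambda<0$ \cite{Mu0,Mu}. By \eqref{eq:Mukai}, $\sU$ therefore sends such a bundle with $\lambda>0$ to one of slope $\frac\lambda{1+\lambda}\Theta$ in degree~0. The functors $\sT$ and $(-1)^*$ also preserve these bundles. So all positive powers of $\Phi_0$ send an ample line bundle of class $\Theta$ to a sheaf. This gives $\tau(\Phi_0)=0$ and $s=0$.

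\textsl{The character.}
The graph of $g$ meets the diagonal transversally in one point, so $\HH(A,g)$ is one-dimensional. Equivariant autoequivalences act on it through a homomorphism $f$ to~$\C^\times$. We have $f([2])=1$ and $f(\nu)=\nu(g)^{\pm1}$. The number $f(\alpha_0)=f(\beta_0)$ is a cube root of unity, and hence so is $f(\nu)=f(\Phi_0)^2$. But $f(\nu)$ is also a 10th root of unity. Therefore $\nu=1$.
\end{proof}

So $\Pi$ acts on $V:=\HH_*(A)^G$ through $\alpha_0,\beta_0,H_0\alpha_0H_0^{-1},H_0\beta_0H_0^{-1}$.

\begin{lemma}\label{lem:acyclic}
We have $H_*(\Pi;V)=0$.
\end{lemma}

\begin{proof}
The eigenvalues of $g$ show that $V$ is 4-dimensional. It is spanned by the Mukai vectors $(r,\ell_x,s)$. We represent such a vector by the matrix $\left(\begin{smallmatrix}s&x\\x^\sigma&r\end{smallmatrix}\right)$.

The functor $\sT_y$ multiplies by $\exp(\ell_y)$, and $\sP$ sends $(r,\ell_x,s)$ to $(s,-\ell_{x^\sigma},r)$. In both cases, the functor with matrix $k$ acts by $M\mapsto kM(k^\sigma)^{\mathrm T}$. Hence $V\cong\C^2\otimes\C^2$, with $k\in\mathrm{SL}_2(\mathcal O)$ acting as $k\otimes k^\sigma$.

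The matrices of $\alpha_0$ and $\beta_0$ lie in $\mathrm{SL}_2(\Z)$ and have order~3. So each of the four generators of $\Pi$ has a 2-dimensional fixed space in~$V$.

These two matrices have no common eigenvector, because their product $-m$ has no eigenvalue of modulus~1. By Schur's lemma, the common fixed space of $a$ and $b$ is the line $\bigwedge^2\C^2$. That of $a'$ and $b'$ is its image under $h\otimes h^\sigma$. The two lines are different, since $h^\sigma$ is not a multiple of~$h$. Hence $V^\Pi=0$. As $V$ is self-dual, also $V_\Pi=0$.

Now $\Pi$ is the fundamental group of a closed oriented hyperbolic 2-orbifold. So $H_0=V_\Pi$ and $H_2\cong V^\Pi$ vanish, and there is no higher homology. The Euler characteristic is
\[
2\dim V-\sum_{\gamma\in\{a,b,a',b'\}}\operatorname{codim}V^\gamma=8-4\cdot2=0\,.
\]
Therefore $H_1=0$ as well.
\end{proof}

\subsection{The coefficient datum}\label{subsec:datum}

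Let $E$ be an elliptic curve with points $p$ and $q$ of orders 3 and 10. We let $g$ act on $E$ by translation by~$q$. Then $G$ acts freely on $Z=A\times E$.

The equivariant autoequivalences $\tilde a\otimes\alpha_0$ and $\tilde b\otimes\beta_0$ of $\cA\otimes D(A)$ have cubes $[2]\otimes[-2]\cong\Id$. They are conjugate, so they have the same obstruction $\kappa_0$.

We cancel it using~$E$. A character of $\langle p,q\rangle$ which is trivial on $q$ defines a line bundle of degree 0 on $E/\langle p,q\rangle$. Choose a cube root of this bundle, and let $\mathcal N$ be its pullback to~$E$. Then $\psi=t_p^*(\mathcal N\otimes-)$ is a $G$-equivariant autoequivalence of $D(E)$.

A trivialisation of $\mathcal N^3$ gives an equivariant isomorphism $\psi^3\cong\Id$. Translation by $p$ rescales this trivialisation by the value of the character on $p$, or by its inverse. So we can choose the character such that $\kappa(\psi)=\kappa_0^{-1}$. We set
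\begin{equation}\label{eq:datum}
\alpha=\alpha_0\otimes\psi^{-1}\,,\qquad\beta=\beta_0\otimes\psi\,,\qquad H=H_0\otimes\Id\,.
\end{equation}

By \eqref{eq:kappa}, $\tilde a\otimes\alpha$ and $\tilde b\otimes\beta$ generate $G$-equivariant $\Z/3$-actions on $\cA\otimes D(Z)$. Moreover $\Phi=\Phi_0\otimes\Id$. By Lemma~\ref{lem:relation}, \eqref{eq:datum} is thus a $G$-equivariant coefficient datum on $D(Z)$. It induces a coefficient datum on
\[
\cF=D(Z)_G=D(Z/G)\,,
\]
where $Z/G$ is a smooth projective threefold.

Let $\cC'$ and $\cC$ be the categories \eqref{eq:C} for $D(Z)$ and for $\cF$, respectively. For presentable categories, homotopy orbits agree with homotopy fixed points, so they commute with pullbacks. Hence $\cC=\cC'_G$.

\subsection{Proof of the main theorem}\label{subsec:proof}

\begin{theorem}\label{thm:main}
The category $\cC$ is non-zero and fully dualisable. It satisfies $S_\cC^5\cong[20]$ and $\HH(\cC)=0$.
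\end{theorem}

\begin{proof}
Both $\cC$ and $\cC'$ are fully dualisable by Theorem~\ref{thm:fd}. The category $\cC$ is non-zero because it localises onto $\cE\neq0$.

We first determine the Serre automorphism. The functor $\sT$ acts trivially on $\HH_2(A)=H^{2,0}(A)$. By \eqref{eq:Mukai}, $\sP$ acts on this line by a sign. Since $\beta_0^3\cong[-2]$, that sign is $+1$. The functor $\psi$ acts trivially on $\HH_*(E)$. Hence $\alpha$ and $\beta$ fix the volume form of~$Z$.

Proposition~\ref{prop:CY} gives a non-degenerate class in $\HH_4(\cC')$ on which $G$ acts by~$\chi$. By Lemma~\ref{lem:finite} and \eqref{eq:Serre}, $S_\cC\cong\hat\chi^{-1}[4]$. As $\chi$ has order 5, we get $S_\cC^5\cong[20]$.

We now turn to Hochschild homology. The complex $\HH(\cF,\beta)$ is a sum of coinvariants of the complexes
\[
\HH(A,\beta_0g^i)\otimes\HH(E,\psi g^i)\,.
\]
The kernel of $\psi g^i$ is supported on the graph of a translation by a point of $\pm p+\langle q\rangle$. This point is non-zero, so the graph misses the diagonal and the second factor vanishes. The same argument applies to $\beta^{-1}$ and $\alpha^{\pm1}$. Thus Proposition~\ref{prop:HH} applies.

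Since $G$ acts freely on $E$ and trivially on its Hochschild homology, we have $\HH_*(\cF)=V\otimes\HH_*(E)$. The group $\Pi$ acts trivially on the second factor. By Lemma~\ref{lem:acyclic} the spectral sequence is zero, and so $\HH(\cC)=0$.
\end{proof}

\begin{corollary}\label{cor:TQFT}
Let $u$ have degree 2.
\begin{enumerate}
\item The base change $\cC\otimes_\C\C[u^{\pm1}]$ defines a fully extended 5-spin TQFT with values in $\C[u^{\pm1}]$-linear categories. It has $C_1\neq0$ and $C_0=0$, and it assigns $0$ to every 5-spin torus.
\item The functor $S_\cC^n$ is a shift iff $5$ divides $n$.
\item For all compact $X,Y\in\cC$, the complex $\Hom(X,Y)$ has Euler characteristic~$0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Base change is symmetric monoidal and trivialises $[20]$. So the $r$-spin cobordism hypothesis of \cite{CS} provides the TQFT. Its circle space $C_1=\Hom(\Id,\Id)\otimes\C[u^{\pm1}]$ contains the identity, and $C_0=\HH(\cC)\otimes\C[u^{\pm1}]=0$.

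The diffeomorphism class of the torus $T(a,b)$ depends only on $\gcd(a,b,5)$ \cite[Prop.\,4.1.4]{SS}. Every 5-spin torus is therefore of the form $T(0,b)$, whose invariant factors through~$C_0$. This proves part 1.

If $S_\cC^n$ were a shift for some $n$ prime to 5, then $S_\cC$ would be a shift. By \eqref{eq:Serre}, $\HH(\cC)$ would then be a shift of $\Hom(\Id,\Id)\neq0$. This proves part 2.

For part 3, the functors $Y\otimes-\colon\Vect\to\cC$ and $\Hom(X,-)\colon\cC\to\Vect$ are compact, the second because $\cC$ is proper. Their composite acts on $\HH(\Vect)=\C$ by the Euler characteristic of $\Hom(X,Y)$. This action factors through $\HH(\cC)=0$.
\end{proof}

\end{document}
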